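\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of fractional conductivity uniqueness]{A short proof of global uniqueness for the inverse fractional conductivity problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the partial data uniqueness theorem of Railo and Zimmermann for the fractional conductivity equation on domains bounded in one direction. Like the recent proof of Uhlmann and Zimmermann for bounded domains, it applies to all uniformly elliptic $L^\infty$ conductivities. The earlier proofs use unique continuation twice, first to control the solutions inside the domain and then to identify the conductivity. We show that the first use can be dropped. The measured energy of a small bump differs from an explicit integral by a vanishing error, and this integral alone determines the conductivity. We need no Liouville reduction, Runge approximation, comparison of solutions or Caffarelli--Silvestre extension.
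\end{abstract}

\maketitle

\section{Introduction}

We revisit the global uniqueness theorem of Railo and Zimmermann \cite{RZ24} for the inverse fractional conductivity problem and derive it from a scaling argument. The problem is modelled on Calder\'on's question \cite{Cal80} of whether boundary measurements determine the coefficient in $\Div(\gamma\nabla u)=0$. Ghosh, Salo and Uhlmann \cite{GSU20} initiated the study of nonlocal versions of this question, and Covi \cite{Cov20} formulated the version considered here.

Let $0<s<1$, and let $\Omega\subset\R^n$ be an open set with exterior $\Omega_e:=\R^n\setminus\overline\Omega$. We assume that $\Omega$ is \emph{bounded in one direction}, that is, it lies between two parallel hyperplanes. A conductivity $\gamma\in L^\infty(\R^n)$ is called \emph{uniformly elliptic} if $\gamma\geq\gamma_0$ a.e.\ for a constant $\gamma_0>0$. Its energy form on $H^s(\R^n)$ is
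\begin{equation}\label{eq:form}
B_\gamma(u,v):=\frac12\int_{\R^{2n}}a(x)a(y)k(x,y)\,(u(x)-u(y))(v(x)-v(y))\,dx\,dy,
\end{equation}
where
\[
a:=\gamma^{1/2},\qquad k(x,y):=C_{n,s}|x-y|^{-n-2s}.
\]
The value of the normalizing constant $C_{n,s}>0$ will play no role. For $f\in H^s(\R^n)$, the solution $u_f$ of the fractional conductivity equation with exterior value $f$ is characterized by
\begin{equation}\label{eq:weak}
u_f-f\in\widetilde H^s(\Omega),\qquad B_\gamma(u_f,v)=0\quad\text{for all }v\in\widetilde H^s(\Omega).
\end{equation}
The exterior Dirichlet-to-Neumann (DN) map is defined by
\[
\ip{\Lambda_\gamma f}{g}:=B_\gamma(u_f,g).
\]
For an open set $W\subset\Omega_e$, we write $\Lambda_\gamma f|_W$ for the restriction of this functional to $g\in C_c^\infty(W)$.

\subsection{Uniqueness theory for rough conductivities}

In the classical problem, uniqueness is due to Sylvester and Uhlmann \cite{SU87} for smooth conductivities when $n\geq3$, to Astala and P\"aiv\"arinta \cite{AP06} for $L^\infty$ conductivities when $n=2$, and to Haberman \cite{Hab15} for $W^{1,n}$ conductivities when $n=3,4$.

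In the fractional problem, Covi \cite{Cov20} treated conductivities equal to one outside a bounded domain. Domains bounded in one direction were studied in \cite{RZ23}, and conductivities that are unknown in the whole space in \cite{CRZ22}. The theorem that we set out to reprove is the following analogue of Haberman's result.

\begin{theorem}[{Railo--Zimmermann \cite[Theorem 1.5]{RZ24}}]\label{thm:RZ}
Let $0<s<\min(1,n/2)$, let $\Omega\subset\R^n$ be open and bounded in one direction, and let $W\subset\Omega_e$ be open and nonempty. Consider the uniformly elliptic conductivities $\gamma$ which are continuous a.e.\ in $W$ and for which $\gamma^{1/2}-1$ lies in the Bessel potential space $H^{s,n/s}(\R^n)$. Two of them have the same data $\Lambda_\gamma f|_W$, $f\in C_c^\infty(W)$, exactly when they coincide in $\R^n$.
\end{theorem}

For bounded domains, the regularity assumptions were recently removed. This answered \cite[Question 1.10]{RZ24}.

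\begin{theorem}[Uhlmann--Zimmermann \cite{UZ26}]\label{thm:UZ}
Let $0<s<1$, let $\Omega\subset\R^n$ be open and bounded, and let $W\subset\Omega_e$ be open and nonempty. Then the data $\Lambda_\gamma f|_W$, $f\in C_c^\infty(W)$, determine a uniformly elliptic $\gamma\in L^\infty(\R^n)$ a.e.\ in $\R^n$.
\end{theorem}

\subsection{Main result}

We prove a statement which contains both Theorem \ref{thm:RZ} and Theorem \ref{thm:UZ}.

\begin{theorem}[Global uniqueness]\label{thm:main}
Let $n\geq1$ and $0<s<1$. Let $\Omega\subset\R^n$ be open and bounded in one direction, and let $W\subset\Omega_e$ be open and nonempty. Two uniformly elliptic conductivities $\gamma_1,\gamma_2\in L^\infty(\R^n)$ satisfy
\begin{equation}\label{eq:data}
\Lambda_{\gamma_1}f|_W=\Lambda_{\gamma_2}f|_W\quad\text{for all }f\in C_c^\infty(W)
\end{equation}
if and only if $\gamma_1=\gamma_2$ a.e.\ in $\R^n$.
\end{theorem}

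The passage from bounded to unbounded domains is minor, and the contribution of this note is the proof. It is given in Section \ref{sec:uniqueness} and relies only on textbook facts, chiefly the Lebesgue differentiation theorem, the Weierstrass approximation theorem and the injectivity of the Fourier transform.

\subsection{On the simplification obtained in this work}

Two proofs of Theorem \ref{thm:RZ} are given in \cite{RZ24}. Both use the Liouville reduction to a fractional Schr\"odinger operator, which requires product estimates in Bessel potential spaces and Sobolev multipliers. Both also use the unique continuation property (UCP) of the fractional Laplacian twice.

The simplest earlier proof known to us, and the closest to ours, is that of Uhlmann and Zimmermann \cite{UZ26}. It avoids the Liouville reduction. With $a_j:=\gamma_j^{1/2}$, it has the following stages.
\begin{enumerate}[(a)]
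\item Exterior data concentrating at Lebesgue points give $a_1=a_2$ in $W$.
\item Test functions supported away from $f$, and a first use of the UCP, show that the two solutions satisfy $a_1u_f^1=a_2u_f^2$ in $\R^n$.
\item This identity, and test functions supported where $f>0$, show that $(-\Delta)^s(a_1-a_2)$ vanishes in an open subset of $W$.
\item A second UCP, which covers bounded functions and is proved by the Caffarelli--Silvestre extension, gives $a_1=a_2$.
\end{enumerate}

In our proof stage (b) disappears, and the conclusions of (a) and (c) are read off from one limit. The reason is the elementary estimate
\begin{equation}\label{eq:intro}
\ip{\Lambda_\gamma f}{f}=B_\gamma(f,f)+O\big(\|f\|_{L^1}^2\big)
\end{equation}
for $f$ supported at a fixed positive distance from $\Omega$ (Lemma \ref{lem:energy}). If $f$ is an $L^2$-normalized bump of width $\eps$, then $B_\gamma(f,f)$ sees the local value of $\gamma$ at order $\eps^{-2s}$ and the distant values of $\gamma$ at order $1$. The energy estimate \cite[Lemma 3.1]{RZ24}, which goes back to \cite{CRZ22} and is also used in \cite{UZ26}, has the $L^2$ norm in place of the $L^1$ norm. The resulting error $O(1)$ hides the second contribution. The error in \eqref{eq:intro} is $O(\eps^n)$ and leaves both visible. To our knowledge this shortcut has not been used before.

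The other ideas are known. Concentrating exterior data were introduced by Covi, Railo and Zimmermann \cite{CRZ22}, and their use at Lebesgue points is due to \cite{UZ26}. The proofs in \cite{RZ24,UZ26} also end by applying unique continuation to $a_1-a_2$. For this last step we use Lemma \ref{lem:riesz}, a form of a classical theorem of M.~Riesz \cite{Rie38} for which we claim no novelty. We include a short proof assembled from familiar devices. Differentiation of the kernel followed by a moment or polynomial approximation argument appears in \cite[Remark 4.2]{GSU20}, \cite{IM20} and \cite[Corollary 2.9]{BS26}. Powers of the Laplacian are used to pass to the heat kernel in \cite{FGKU21}, and the analyticity argument for Gaussian convolutions is recorded in \cite[Section 3]{BS26}.

\subsection{Further discussion}

Since the two solutions are never compared, the proof does not need exact equality of the data. It is enough that the DN maps differ by a compact operator on $L^2(W)$, and they may even belong to different domains (Remark \ref{rem:compact}). The proof does need the exterior values to be prescribed and measured in a common open set. This is a real restriction, since uniqueness can fail for disjoint sets \cite[Theorem 1.6]{RZ24}. We do not revisit those counterexamples.

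\section{Preliminaries}

\subsection{Basic notation}

Conductivities, exterior values and solutions are real valued, and $L^p$ norms are taken over $\R^n$. The space $H^s(\R^n)$ consists of those $u\in L^2(\R^n)$ for which
\[
[u]^2:=\frac12\int_{\R^{2n}}k(x,y)(u(x)-u(y))^2\,dx\,dy<\infty.
\]
Its norm $(\|u\|_{L^2}^2+[u]^2)^{1/2}$ is equivalent to the usual Fourier norm \cite[Section 3]{DPV12}. The closure of $C_c^\infty(\Omega)$ in $H^s(\R^n)$ is denoted by $\widetilde H^s(\Omega)$, and its elements vanish a.e.\ outside $\Omega$. Uniform ellipticity gives
\begin{equation}\label{eq:elliptic}
\gamma_0[u]^2\leq B_\gamma(u,u)\leq\|\gamma\|_{L^\infty}[u]^2.
\end{equation}

\subsection{Direct problem}

We recall why \eqref{eq:weak} is well posed (cf.\ \cite{RZ23}). Choose a unit vector $e$ and $R>0$ with $\Omega\subset\{|x\cdot e|<R\}$. If $x\in\Omega$ and $|z\cdot e|>2R$, then $x+z\notin\Omega$. Keeping only these pairs $(x,x+z)$ in \eqref{eq:form}, we obtain the Poincar\'e inequality
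\begin{equation}\label{eq:poincare}
B_\gamma(w,w)\geq\bigg(\frac{\gamma_0C_{n,s}}{2}\int_{|z\cdot e|>2R}\frac{dz}{|z|^{n+2s}}\bigg)\|w\|_{L^2}^2,
\qquad w\in\widetilde H^s(\Omega).
\end{equation}
By \eqref{eq:elliptic} and \eqref{eq:poincare}, the bounded symmetric form $B_\gamma$ is coercive on $\widetilde H^s(\Omega)$. The Lax--Milgram theorem therefore gives a unique solution $u_f$ of \eqref{eq:weak} for every $f\in H^s(\R^n)$.

\section{Uniqueness for the inverse fractional conductivity problem}\label{sec:uniqueness}

\subsection{An $L^1$ energy estimate}

The next lemma is the only place where the equation is used.

\begin{lemma}[Measured energy]\label{lem:energy}
Let $0<s<1$, let $\Omega$ be open and bounded in one direction, and let $\gamma$ be uniformly elliptic. If $D$ is an open ball with $\overline D\subset\Omega_e$, then there is $C>0$ such that
\[
0\leq B_\gamma(f,f)-\ip{\Lambda_\gamma f}{f}\leq C\|f\|_{L^1}^2\quad\text{for all }f\in C_c^\infty(D).
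\]
\end{lemma}

\begin{proof}
Put $w:=u_f-f\in\widetilde H^s(\Omega)$. By \eqref{eq:weak} we have $B_\gamma(f+w,w)=0$, so
\[
E:=B_\gamma(f,f)-\ip{\Lambda_\gamma f}{f}=-B_\gamma(f,w)=B_\gamma(w,w)\geq0.
\]
Since $fw=0$ a.e., the product $(f(x)-f(y))(w(x)-w(y))$ reduces to $-f(x)w(y)-f(y)w(x)$. Moreover, $D$ has positive distance from $\Omega$, so $k(x,\cdot)$ is bounded in $L^2(\Omega)$ uniformly for $x\in D$. The Cauchy--Schwarz inequality in $y$ and \eqref{eq:poincare} now give
\begin{align*}
E&=\int_D\int_\Omega a(x)a(y)k(x,y)f(x)w(y)\,dy\,dx\\
&\leq C_1\|f\|_{L^1}\|w\|_{L^2}\leq C_2\|f\|_{L^1}E^{1/2},
\end{align*}
with constants independent of $f$. Hence $E\leq C_2^2\|f\|_{L^1}^2$.
\end{proof}

\subsection{Unique continuation for bounded functions}

Let $D$ be an open ball, and let $h\in L^\infty(\R^n)$ vanish a.e.\ in $D$. For $\beta>n$ we set
\[
I_\beta h(x):=\int_{\R^n\setminus D}\frac{h(y)}{|x-y|^{\beta}}\,dy,\qquad x\in D.
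\]
For $x$ in a compact subset of $D$ and $y\notin D$, each $x$-derivative of the kernel is $O((1+|y|)^{-\beta})$. Thus $I_\beta h$ is smooth in $D$ and may be differentiated under the integral sign.

\begin{lemma}[Riesz uniqueness]\label{lem:riesz}
Let $D$ and $h$ be as above, and let $\alpha>n$. If $I_\alpha h=0$ in $D$, then $h=0$ a.e.\ in $\R^n$.
\end{lemma}

\begin{proof}
We have $\Delta I_\beta h=\beta(\beta+2-n)I_{\beta+2}h$, and the constant is nonzero for $\beta>n$. Hence $I_{\alpha+2m}h=0$ in $D$ for all integers $m\geq0$. Fix $x\in D$ and let $d:=\dist(x,\R^n\setminus D)>0$. Then
\[
\int_{\R^n\setminus D}\frac{h(y)}{|x-y|^{\alpha}}\,p\big(|x-y|^{-2}\big)\,dy=0
\]
for every polynomial $p$. Since $h(y)|x-y|^{-\alpha}$ is integrable in $y$, the Weierstrass theorem extends this identity to all continuous $p$ on $[0,d^{-2}]$. The choice $p(t)=t^{-\alpha/2}e^{-1/t}$, $p(0)=0$, gives $\int_{\R^n}h(y)e^{-|x-y|^2}dy=0$. As $x\in D$ was arbitrary, the entire function
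\[
F(\zeta):=\int_{\R^n}h(y)e^{-|y|^2}e^{2\zeta\cdot y}\,dy,\qquad\zeta\in\C^n,
\]
vanishes on $D$. Its Taylor series at the centre of $D$ is then zero, so $F\equiv0$. But $\xi\mapsto F(-i\xi/2)$ is the Fourier transform of $he^{-|\cdot|^2}\in L^1(\R^n)$. Therefore $h=0$ a.e.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Equal conductivities have equal DN maps. For the converse, assume \eqref{eq:data}. Write $a_j:=\gamma_j^{1/2}$, and let $\gamma_0>0$ be a common lower bound for $\gamma_1,\gamma_2$. Fix an open ball $D$ with $\overline D\subset W$ and a function $\phi\in C_c^\infty(\R^n)$ with $\|\phi\|_{L^2}=1$. For $x_0\in D$ and small $\eps>0$, the bump
\[
f_\eps(x):=\eps^{-n/2}\phi\Big(\frac{x-x_0}{\eps}\Big)
\]
lies in $C_c^\infty(D)$ and satisfies $\|f_\eps\|_{L^2}=1$ and $\|f_\eps\|_{L^1}^2=\eps^n\|\phi\|_{L^1}^2$. By \eqref{eq:data} and Lemma \ref{lem:energy}, for every $x_0\in D$,
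\begin{equation}\label{eq:key}
\delta_\eps:=B_{\gamma_1}(f_\eps,f_\eps)-B_{\gamma_2}(f_\eps,f_\eps)\longrightarrow0\quad\text{as }\eps\to0.
\end{equation}

\smallskip
\noindent\textbf{Step 1}: \emph{$a_1=a_2$ a.e.\ in $D$.} A change of variables gives
\[
\eps^{2s}B_{\gamma_j}(f_\eps,f_\eps)=\frac12\int_{\R^{2n}}a_j(x_0+\eps x)\,a_j(x_0+\eps y)\,k(x,y)(\phi(x)-\phi(y))^2\,dx\,dy.
\]
Almost every $x_0\in D$ is a Lebesgue point of both $a_1$ and $a_2$. At such a point $a_j(x_0+\eps\,\cdot)\to a_j(x_0)$ in $L^1_{\mathrm{loc}}(\R^n)$, and hence a.e.\ along some sequence $\eps\to0$, for $j=1,2$. The $a_j$ are bounded and $[\phi]<\infty$, so dominated convergence gives
\[
\eps^{2s}\delta_\eps\longrightarrow\big(\gamma_1(x_0)-\gamma_2(x_0)\big)[\phi]^2
\]
along this sequence. The limit is zero by \eqref{eq:key}, and $[\phi]>0$ because $\phi$ is not constant. Thus $\gamma_1(x_0)=\gamma_2(x_0)$.

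\smallskip
\noindent\textbf{Step 2}: \emph{$a_1=a_2$ a.e.\ in $\R^n$.} By Step 1, the bounded function $h:=a_1-a_2$ vanishes a.e.\ in $D$. In the integral
\[
\delta_\eps=\frac12\int_{\R^{2n}}\big(a_1(x)a_1(y)-a_2(x)a_2(y)\big)k(x,y)\big(f_\eps(x)-f_\eps(y)\big)^2\,dx\,dy,
\]
the first factor vanishes when $x,y\in D$ and the last one vanishes when $x,y\notin D$. For $x\in D$ and $y\notin D$ the integrand equals $a_1(x)h(y)k(x,y)f_\eps(x)^2$. By symmetry,
\[
\delta_\eps=C_{n,s}\int_D a_1f_\eps^2\,I_{n+2s}h\,dx.
\]
Now let $x_0\in D$ be arbitrary. The weights $a_1f_\eps^2$ are nonnegative, their integrals are at least $\gamma_0^{1/2}$, and their supports shrink to $x_0$. Since $I_{n+2s}h$ is continuous in $D$, it follows from \eqref{eq:key} that
\[
C_{n,s}\,I_{n+2s}h(x_0)=\lim_{\eps\to0}\frac{\delta_\eps}{\int_Da_1f_\eps^2\,dx}=0.
\]
Lemma \ref{lem:riesz} gives $h=0$, that is, $\gamma_1=\gamma_2$ a.e.\ in $\R^n$.
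\end{proof}

\begin{remark}\label{rem:compact}
The hypothesis \eqref{eq:data} was used only through the limit $\ip{\Lambda_{\gamma_1}f_\eps}{f_\eps}-\ip{\Lambda_{\gamma_2}f_\eps}{f_\eps}\to0$. Since $f_\eps\to0$ weakly in $L^2$, this limit also holds whenever $f\mapsto\Lambda_{\gamma_1}f|_W-\Lambda_{\gamma_2}f|_W$ extends from $C_c^\infty(W)$ to a compact operator on $L^2(W)$. That condition therefore already forces $\gamma_1=\gamma_2$ a.e. Moreover, Lemma \ref{lem:energy} is applied to each conductivity separately. The same conclusion thus holds if the two DN maps belong to different open sets, each bounded in one direction and having $W$ in its exterior.
\end{remark}

\begin{thebibliography}{FGKU21}

\bibitem[AP06]{AP06}
K.~Astala and L.~P\"aiv\"arinta.
Calder\'on's inverse conductivity problem in the plane.
\emph{Ann. of Math. (2)}, 163:265--299, 2006.

\bibitem[BS26]{BS26}
D.~Berger and R.~L. Schilling.
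On the unique continuation principle for a class of translation invariant nonlocal operators.
arXiv:2604.02357, 2026.

\bibitem[Cal80]{Cal80}
A.-P. Calder\'on.
On an inverse boundary value problem.
In \emph{Seminar on Numerical Analysis and its Applications to Continuum Physics}, pages 65--73. Soc. Brasil. Mat., Rio de Janeiro, 1980.

\bibitem[Cov20]{Cov20}
G.~Covi.
Inverse problems for a fractional conductivity equation.
\emph{Nonlinear Anal.}, 193:111418, 2020.

\bibitem[CRZ22]{CRZ22}
G.~Covi, J.~Railo, and P.~Zimmermann.
The global inverse fractional conductivity problem.
arXiv:2204.04325, 2022.

\bibitem[DPV12]{DPV12}
E.~Di~Nezza, G.~Palatucci, and E.~Valdinoci.
Hitchhiker's guide to the fractional Sobolev spaces.
\emph{Bull. Sci. Math.}, 136:521--573, 2012.

\bibitem[FGKU21]{FGKU21}
A.~Feizmohammadi, T.~Ghosh, K.~Krupchyk, and G.~Uhlmann.
Fractional anisotropic Calder\'on problem on closed Riemannian manifolds.
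arXiv:2112.03480, 2021.

\bibitem[GSU20]{GSU20}
T.~Ghosh, M.~Salo, and G.~Uhlmann.
The Calder\'on problem for the fractional Schr\"odinger equation.
\emph{Anal. PDE}, 13:455--475, 2020.

\bibitem[Hab15]{Hab15}
B.~Haberman.
Uniqueness in Calder\'on's problem for conductivities with unbounded gradient.
\emph{Comm. Math. Phys.}, 340:639--659, 2015.

\bibitem[IM20]{IM20}
J.~Ilmavirta and K.~M\"onkk\"onen.
Unique continuation of the normal operator of the X-ray transform and applications in geophysics.
\emph{Inverse Problems}, 36:045014, 2020.

\bibitem[Rie38]{Rie38}
M.~Riesz.
Int\'egrales de Riemann--Liouville et potentiels.
\emph{Acta Sci. Math. (Szeged)}, 9:1--42, 1938.

\bibitem[RZ23]{RZ23}
J.~Railo and P.~Zimmermann.
Fractional Calder\'on problems and Poincar\'e inequalities on unbounded domains.
\emph{J. Spectr. Theory}, 13:63--131, 2023.

\bibitem[RZ24]{RZ24}
J.~Railo and P.~Zimmermann.
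Low regularity theory for the inverse fractional conductivity problem.
\emph{Nonlinear Anal.}, 239:113418, 2024. arXiv:2208.11465.

\bibitem[SU87]{SU87}
J.~Sylvester and G.~Uhlmann.
A global uniqueness theorem for an inverse boundary value problem.
\emph{Ann. of Math. (2)}, 125:153--169, 1987.

\bibitem[UZ26]{UZ26}
G.~Uhlmann and P.~Zimmermann.
Fractional Calder\'on problem with $L^\infty$-conductivities.
arXiv:2610.17524, 2026.

\end{thebibliography}

\end{document}
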